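\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cY{\mathcal{Y}}
\def\sC{\mathscr{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the large deviation principles for stationary solutions
and invariant measures of SPDEs with locally monotone coefficients}
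\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Tang and Zhang recently proved a Freidlin--Wentzell large deviation
principle (LDP) for the stationary solutions of a class of SPDEs with locally
monotone coefficients, and deduced the LDP for the invariant measures. We derive
these results directly from Schilder's theorem, under a weaker dissipativity
condition. One pathwise Gronwall lemma constructs the stationary solutions and
their skeletons. The same lemma shows that a stationary solution stays near a
given skeleton, up to an exponentially small event, when finitely many
coordinates of the noise stay near the control. The proof does not use the weak
convergence method, the Girsanov or Yamada--Watanabe theorems, a compactness
argument for the skeleton equation, or a finite-time LDP for the SPDE.
\end{abstract}

\section{Introduction}

The stationary solution of a dissipative stochastic partial differential
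equation (SPDE) describes the system after it has forgotten its initial state.
This paper concerns the small-noise large deviation principle (LDP) for the
stationary solutions and invariant measures of
\begin{equation}\label{eq:SPDE}
  \d X_t=A^{\e}(X_t)\,\d t+\sqrt{\e}\,B(X_t)\,\d W_t ,
\end{equation}
where the coefficients are locally monotone on a Gelfand triple. The class
contains the 2D Navier--Stokes and viscous Burgers equations, and it allows noise
of additive, multiplicative or transport type.

On a finite time interval, the variational theory of \eqref{eq:SPDE} is
developed in \cite{KR,LR,GHV}. The finite-time LDP for locally monotone equations
was obtained in \cite{LTZhu,PSZZ} by the weak convergence method of Budhiraja and
Dupuis \cite{BD}. The paper \cite{PSZZ} allows gradient-dependent noise, and
assumes that the embedding $V\subset H$ is compact.

Large deviations of invariant measures go back to Freidlin and Wentzell
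\cite{FW}; for SPDEs see \cite{So,CR,BC}. Recent contributions include
\cite{LLSW,WY} and the criterion of Bai, Feng and Zhao \cite{BFZ}, which needs no
contraction between trajectories. These three works start from a uniform
finite-time LDP, and they conclude with an LDP on the state space.

The LDP for the whole stationary path was studied in \cite{GLSZ,LT}. The closest
work to ours is that of Liu, Tang and Zhang \cite{LTZ}, who proved it for
\eqref{eq:SPDE}. The setting and the theorems below are theirs, apart from a
modest weakening of one hypothesis. They first represent the stationary solution
as a function of the noise, using a Yamada--Watanabe theorem on $\R$. They then
prove weak-to-strong continuity of the skeleton and a uniform finite-time LDP,
relying in part on \cite{LTZhu,PSZZ}. Finally they repeat the pull-back
construction for randomly controlled equations and verify the weak convergence
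criterion on $\R$.

We replace these steps by one comparison between a solution of \eqref{eq:SPDE}
and a fixed deterministic skeleton. The scheme is Azencott's quasi-continuity
method \cite{Az}, which has been applied to SPDEs on finite intervals, for
example in \cite{CM,Ga,Fa}. In its usual form, as in \cite{Ga,Fa}, the main
estimate is obtained from Girsanov's theorem, and the continuity of the skeleton
is proved separately. Here the estimate comes from the energy identity, and the
continuity is one of its consequences.

\subsection{Setting and concepts}

Let $H$ and $U$ be separable Hilbert spaces, and let $V\subset H\subset V^*$ be a
Gelfand triple with $V$ a separable reflexive Banach space. We write $|\cdot|$
for the norms of $H$ and $U$. The norms of $V$, of $V^*$ and of the
Hilbert--Schmidt class $L_2(U;H)$ are $\|\cdot\|$, $\|\cdot\|_*$ and
$\|\cdot\|_2$. Inner products and the duality are all written $\<\cdot,\cdot\>$.
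We fix $\lambda_1>0$ with $\lambda_1|x|^2\le\|x\|^2$ on $V$. The embedding need
not be compact.

Let $(W_t)_{t\in\R}$ be a two-sided cylindrical Wiener process on $U$, on a
stochastic basis $(\Omega,\cF,(\cF_t)_{t\in\R},\P)$ satisfying the usual
conditions. Fix an orthonormal basis $(\mathcal U_k)$ of $U$. Through its
coordinates, $W$ is a random element of the Polish space
\[
  \W=\{w=(w_k):\ w_k\in C(\R;\R),\ w_k(0)=0\},
\]
with the topology of locally uniform convergence of each coordinate. We identify
a control $v\in L^2(\R;U)$ with the point $\int_0^{\cdot}v\,\d t$ of $\W$. Put
$J(v)=\frac12\int_\R|v|^2\,\d t$, and $J=+\infty$ on the rest of $\W$.

The maps $A^\e:V\to V^*$ and $B:V\to L_2(U;H)$ are measurable. We assume the
conditions of \cite{LTZ}: there are constants $\e_0,\gamma_0,C_A,C_B,L_B>0$ and
$\beta,\kappa,C_{\rho_1},C_{\rho_2},C_{A,\rho}\ge0$ such that the following hold
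for all $\e\in[0,\e_0]$ and $x,y,z\in V$.
\begin{enumerate}
\renewcommand{\labelenumi}{[A\theenumi]}
\item (Hemicontinuity) $r\mapsto\<A^\e(x+ry),z\>$ is continuous on $\R$.
\item (Local monotonicity) With
$\rho(y)=C_{\rho_1}(1+|y|^\beta)\|y\|^2+C_{\rho_2}$,
\[
 2\<A^\e(x)-A^\e(y),x-y\>+\e\|B(x)-B(y)\|_2^2
 \le-2\gamma_0\|x-y\|^2+\rho(y)|x-y|^2 .
\]
\item (Growth)
\begin{align*}
 \|B(x)\|_2^2&\le C_B(1+|x|^2)+L_B\|x\|^2,\\
 \|B(x)-B(y)\|_2^2&\le C_B|x-y|^2+L_B\|x-y\|^2,\\
 \|A^\e(x)\|_*^2&\le C_A(1+\|x\|^2)(1+|x|^\kappa),\\
 \|A^\e(x)-A^0(x)\|_*^2&\le C_A\e^2(1+\|x\|^2)(1+|x|^\kappa).
\end{align*}
\item (Noise bounds)
\[
 (1\vee|x|^\beta)\,|B(x)^*x|^2\le C_B|x|^2,\qquad
 |(B(x)-B(y))^*(x-y)|^2\le C_B|x-y|^4 .
\]
\item (Coercivity)
$(1\vee|x|^\beta)\big(2\<A^\e(x),x\>+\e\|B(x)\|_2^2+\gamma_0\|x\|^2\big)
\le C_{A,\rho}$.
\end{enumerate}

The path space is the Polish space $\sC=C(\R;H)\cap L^2_{\rm loc}(\R;V)$, with
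\[
 \|x\|_{[s,t]}^2=\sup_{s\le r\le t}|x_r|^2+\int_s^t\|x_r\|^2\,\d r,\qquad
 d(x,y)=\sum_{n\ge1}2^{-n}\big(1\wedge\|x-y\|_{[-n,n]}\big).
\]
Let $\theta_rw=w(r+\cdot)-w(r)$ be the Wiener shift. A \emph{(strong) stationary
solution} is a solution $\cY$ of \eqref{eq:SPDE} on $\R$ (see
Definition~\ref{def:solution}) for which there is a Borel map $\cG:\W\to\sC$ with
\begin{equation}\label{eq:stationary}
 \cY_{r+\cdot}=\cG(\theta_rW)\quad\text{a.s., for each }r\in\R .
\end{equation}
This is a stationary solution of the crude cocycle, in the sense of
\cite[Definition 3.1 and Remark 3.2]{LTZ}.

\subsection{Main results}

The dissipativity condition we use is
\begin{equation}\tag{$D_\e$}
 C_{\rho_2}+\frac{C_{\rho_1}}{\gamma_0}\big(2C_{A,\rho}+\beta C_B\e\big)
 <2\lambda_1\gamma_0 .
\end{equation}
If $(D_0)$ holds, then $(D_\e)$ holds for all small $\e$.

\begin{theorem}\label{thm:stationary}
Assume {\rm[A1--A5]}, and let $\e\in[0,\e_0]$ satisfy $(D_\e)$. Then
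\eqref{eq:SPDE} has a stationary solution $\cY^\e$, and
$\sup_t\E|\cY^\e_t|^2<\infty$. Every solution $Y$ on $\R$ for which
$\{|Y_t|\}_{t\in\R}$ is bounded in probability equals $\cY^\e$ almost surely.
\end{theorem}

Under $(D_0)$, for each $v\in L^2(\R;U)$ the skeleton equation
\begin{equation}\label{eq:skeleton}
 \dot y=A^0(y)+B(y)v
\end{equation}
has exactly one solution $\cY^{0,v}\in\sC$ that is bounded in $H$. It is the limit
of the solutions started from any fixed $\xi\in H$ at time $-n$
(Proposition~\ref{prop:entire}). With $\inf\emptyset=+\infty$, define
\[
 \cI(\Phi)=\inf\{J(v):\ v\in L^2(\R;U),\ \cY^{0,v}=\Phi\},\qquad
 \cI'(\phi)=\inf\{\cI(\Phi):\ \Phi\in\sC,\ \Phi_0=\phi\}.
\]
A family $(Y^\e)$ satisfies the LDP with good rate function $I$ if the sets
$\{I\le M\}$ are compact and, for all open $O$ and closed $F$,
\[
 \liminf_{\e\to0}\e\log\P(Y^\e\in O)\ge-\inf_OI,\qquad
 \limsup_{\e\to0}\e\log\P(Y^\e\in F)\le-\inf_FI .
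\]

\begin{theorem}[Main theorem]\label{thm:LDP}
Assume {\rm[A1--A5]} and $(D_0)$. Then $(\cY^\e)$ satisfies the LDP on $\sC$ with
good rate function $\cI$.
\end{theorem}

\begin{theorem}\label{thm:invariant}
Assume {\rm[A1--A5]} and $(D_0)$. For small $\e$, the law $\nu^\e$ of $\cY^\e_0$
is the only invariant probability measure of \eqref{eq:SPDE}. The family
$(\nu^\e)$ satisfies the LDP on $H$ with good rate function $\cI'$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1, 1.6 and 1.7 of \cite{LTZ}. The two LDPs
there assume
\[
 \gamma_0\ge\tilde\gamma_0:=\frac{C_{\rho_2}}{\lambda_1}\vee
 \Big(\frac{(4+\beta)C_{\rho_1}C_{A,\rho}}{\lambda_1}\Big)^{1/2}.
\]
This bounds the left side of $(D_0)$ by $\frac32\lambda_1\gamma_0$, so $(D_0)$
holds, including in the case of equality. The well-posedness theorem there takes
$\e$ below a threshold $\tilde\e$ whose definition gives
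\[
 C_{\rho_2}+\frac{C_{\rho_1}}{\gamma_0}
 \big((4+\beta)C_{A,\rho}+\beta(2+\beta)C_B\e\big)+18C_B\e<2\lambda_1\gamma_0,
\]
and this implies $(D_\e)$. The distance $d_{-\infty}$ of \cite{LTZ} satisfies
$d_{-\infty}^2\le d$, so our topology is at least as fine. The uniform
finite-time LDP \cite[Theorem 1.5]{LTZ} is not needed here, but we recover it in
Section~\ref{sec:ULDP}.
\end{remark}

\subsection{Key arguments and technical remarks}

\begin{itemize}
\item \textbf{A pathwise Gronwall lemma (Lemma~\ref{lem:gronwall}).} We apply
It\^o's formula to the logarithm of a weighted squared distance. By [A4], the
resulting martingale has quadratic variation $O(\e)$ per unit time. The noise
therefore costs an arbitrarily small part of the decay rate, and a factor
$e^{C\e\zeta}$ where $\P(\zeta>r)\le e^{-r}$. This form serves both for fixed
$\e$ and on the large deviation scale. The lemma is a weighted variant of the
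classical estimate \cite[Lemma 5.6.18]{DZ}.

\item \textbf{Stationary solutions (Proposition~\ref{prop:entire}).} We use the
pull-back construction, as in \cite{Ma,LTZ}, and bound $\int\rho(X)\,\d t$ by an
exponential martingale, as in \cite{Od,LTZ}. Convergence in probability is
enough, and the SPDE and the skeleton are treated together.

\item \textbf{Comparison with one skeleton (Proposition~\ref{prop:tracking}).}
Fix $v$ and its skeleton $y$. In the equation for $X-y$, the only new forcing of
order one is $B(y)(\sqrt\e\,\d W-v\,\d t)$, whose coefficient is deterministic.
We approximate $B(y)$ by a step function of finite rank with range in $V$, and
subtract the resulting integral, as one does for additive noise \cite{BT}. That
integral is a continuous function of $\sqrt\e W$. What is left satisfies the
hypothesis of the Gronwall lemma.

\item \textbf{Continuity of the skeleton (Lemma~\ref{lem:transfer}).} If two
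controls are close, Schilder's lower bound shows that with positive probability
$\cY^\e$ is close to both skeletons. Hence the skeletons are close to each other,
and the rate function is good.
\end{itemize}
Besides standard stochastic calculus and the contraction principle, we quote
only finite-time well-posedness \cite{GHV} and Schilder's theorem on $\W$.

\subsection{Organization}

Section~\ref{sec:prelim} contains the Gronwall lemma and the energy estimates.
Section~\ref{sec:stationary} proves Theorem~\ref{thm:stationary}.
Section~\ref{sec:skeleton} compares the SPDE with a skeleton, and
Section~\ref{sec:LDP} deduces Theorems~\ref{thm:LDP} and~\ref{thm:invariant}.
Section~\ref{sec:ULDP} treats the uniform finite-time LDP.
Appendix~\ref{sec:tools} proves the version of Azencott's principle that we use.

\section{Preliminaries}\label{sec:prelim}

After decreasing $\e_0$ (to the given $\e$, in the case of
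Theorem~\ref{thm:stationary}), we may assume $(D_{\e_0})$. Put
$K_0=2C_{A,\rho}+\beta C_B\e_0$, and fix $a\in(0,\gamma_0)$ so small that
\begin{equation}\label{eq:a}
 C_{\rho_2}+\frac{C_{\rho_1}K_0}{\gamma_0-a}\le2(c-a),\qquad
 \text{where } c:=\lambda_1(\gamma_0-a).
\end{equation}
Constants $C$ depend only on $a$, $\lambda_1$, $\e_0$ and the constants in
[A1--A5]. The letters $\zeta,\zeta'$ denote nonnegative random variables with
\[
 \P(\zeta>r)\le e^{-r}\qquad(r\ge0).
\]
They may change at each occurrence and depend on all the data. Only this tail
bound is used. For $\e\in[0,\e_0]$ and a deterministic $v\in L^2(\R;U)$ we write
\[
 \d Z=\sqrt\e\,\d W+v\,\d t .
\]

\subsection{Technical lemmas}

\begin{lemma}\label{lem:young}
Let $b>0$, and let $g$ be a progressively measurable process with paths in
$L^2_{\rm loc}([s,\infty);U)$. Then almost surely, for all $t\ge s$,
\[
 \int_s^t\<g,\d Z\>\le b\int_s^t|g|^2\,\d r+\frac{J(v)+\e\zeta}{b}.
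\]
\end{lemma}

\begin{proof}
We have $\<g,v\>\le\frac b2|g|^2+\frac1{2b}|v|^2$, which settles the case $\e=0$.
For $\e>0$, let $\zeta$ be the supremum over $t\ge s$ of
\[
 \frac b{\sqrt\e}\int_s^t\<g,\d W\>-\frac{b^2}{2\e}\int_s^t|g|^2\,\d r .
\]
The exponential of this process is a positive supermartingale starting from $1$.
The maximal inequality gives $\P(\zeta>r)\le e^{-r}$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
Let $u$ be an adapted process with paths in $C([s,T];H)\cap L^2(s,T;V)$, such
that $|u|^2$ is an It\^o process, $\d|u|^2=\alpha\,\d t+\<g,\d Z\>$. Let
$\tau\in[s,T]$ be a stopping time. Suppose that, for almost every $t\in[s,\tau]$,
\begin{equation}\label{eq:hyp}
 \alpha\le-(2\gamma_0-a)\|u\|^2+\varrho|u|^2+f^2,\qquad
 |g|\le2\sqrt{C_B}\,|u|^2+f|u| .
\end{equation}
Here $0\le f\in L^2(s,T)$ is deterministic, and $\varrho\ge0$ is progressively
measurable and satisfies, for some random variable $m$,
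\begin{equation}\label{eq:rho}
 \int_s^t\varrho\,\d r\le2(c-a)(t-s)+m\qquad(s\le t\le T).
\end{equation}
Let $\mu>0$ be a number with $\mu\ge e^{2c(T-s)}\int_s^Tf^2\,\d r$. Then almost
surely, for all $s\le t\le t'\le\tau$,
\begin{equation}\label{eq:gronwall}
 \|u\|_{[t,t']}^2\le(\mu+|u_s|^2)
 \exp\big\{m+C(1+J(v)+\e\zeta)+a(t'-t)-a(t-s)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
 \Lambda_t=\int_s^t(2c-\varrho)\,\d r,\qquad
 F_t=\mu+e^{\Lambda_t}|u_t|^2+a\int_s^te^{\Lambda}\|u\|^2\,\d r .
\]
Then $2a(t-s)-m\le\Lambda_t\le2c(t-s)$, and so
$\int_s^Te^\Lambda f^2\,\d r\le\mu$. Since $2c|u|^2\le2(\gamma_0-a)\|u\|^2$, the
first bound in \eqref{eq:hyp} gives
$\d F\le e^\Lambda f^2\,\d t+\<e^\Lambda g,\d Z\>$ on $[s,\tau]$. The It\^o
correction for the logarithm is nonpositive, so
\[
 \d\log F\le\mu^{-1}e^\Lambda f^2\,\d t+\<\tilde g,\d Z\>,\qquad
 \tilde g:=\mathbf 1_{[s,\tau]}\,e^\Lambda g/F .
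\]
We have $F\ge e^\Lambda|u|^2$ and $F\ge\sqrt\mu\,e^{\Lambda/2}|u|$. The second
bound in \eqref{eq:hyp} therefore gives
$|\tilde g|^2\le8C_B+2\mu^{-1}e^\Lambda f^2$. Lemma~\ref{lem:young} with
$b=a/(8C_B)$ yields
\[
 \log F_r\le\log(\mu+|u_s|^2)+a(r-s)+C(1+J(v)+\e\zeta)\qquad(s\le r\le\tau).
\]
Finally, the lower bound on $\Lambda$ gives
$\|u\|^2_{[t,t']}\le(1+a^{-1})\,e^{m-2a(t-s)}\sup_{s\le r\le t'}F_r$.
\end{proof}

\subsection{Definition of solutions}

Equations \eqref{eq:SPDE} and \eqref{eq:skeleton} are the cases $v=0$ and $\e=0$
of
\begin{equation}\label{eq:E}
 \d X=A^\e(X)\,\d t+B(X)\,\d Z .
\end{equation}

\begin{definition}\label{def:solution}
Let $I$ be $[s,\infty)$ or $\R$. A solution of \eqref{eq:E} on $I$ is an adapted
process with paths in $C(I;H)\cap L^2_{\rm loc}(I;V)$ which almost surely
satisfies the integrated equation in $V^*$ between any two times in $I$.
\end{definition}

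The control term is square integrable in $V^*$, because
\begin{equation}\label{eq:polar}
 \|B(x)k\|_*\le C(1+|x|)\,|k|\qquad(x\in V,\ k\in U).
\end{equation}
To see this, take $y\in V$ with $\|y\|=1+|x|$ and write
\[
 \<B(x)k,y\>=\<B(x)k,x\>-\<(B(x)-B(y))k,x-y\>-\<B(y)k,x-y\>.
\]
Each term on the right has modulus at most $C(1+|x|)^2|k|$, the first two by [A4]
and the last by [A3].

We quote the following case of \cite[Theorem 2.4]{GHV}. Let
$\tilde A:[s,T]\times V\to V^*$ and $\tilde B:[s,T]\times V\to L_2(U;H)$ be
measurable, with $\tilde A(t,\cdot)$ hemicontinuous. Suppose that for some
$p\ge2$, $K>0$ and $h\in L^1(s,T)$, at every time $t$,
\begin{gather*}
 2\<\tilde A(x)-\tilde A(y),x-y\>+\|\tilde B(x)-\tilde B(y)\|_2^2
   \le K(1+\|y\|^2)(1+|y|^{p-2})|x-y|^2,\\
 2\<\tilde A(x),x\>+\|\tilde B(x)\|_2^2+(p-2)\frac{|\tilde B(x)^*x|^2}{|x|^2}
   \le-\gamma_0\|x\|^2+K|x|^2+h\quad(x\ne0),\\
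 \|\tilde A(x)\|_*^2\le K(h+\|x\|^2)(1+|x|^{p-2}),\qquad
 \|\tilde B(x)\|_2^2\le h+K\|x\|^2 .
\end{gather*}
Then $\d X=\tilde A(X)\,\d t+\tilde B(X)\,\d W$ has a unique solution on $[s,T]$
for each initial value in $L^p(\Omega,\cF_s;H)$, and $\E\|X\|_{[s,T]}^p<\infty$.

\begin{proposition}\label{prop:finite}
Let $\xi$ be an $\cF_s$-measurable $H$-valued random variable with finite moments
of all orders. Then \eqref{eq:E} has a unique solution on $[s,\infty)$ with
$X_s=\xi$, and $\E\|X\|_{[s,T]}^2<\infty$ for all $T>s$.
\end{proposition}

\begin{proof}
Let $\ell(t)=\sqrt{C_B}\int_s^t|v|\,\d r$, which is bounded on $[s,T]$. The
equation for $e^{-\ell}X$ has coefficients
\[
 \tilde A(x)=e^{-\ell}\big(A^\e(e^\ell x)+B(e^\ell x)v\big)-\dot\ell x,\qquad
 \tilde B(x)=\sqrt\e\,e^{-\ell}B(e^\ell x).
\]
Take $p=2+\max\{2,\beta,\kappa\}$ and $h=K(1+|v|^2)$ with $K$ large. The first
condition follows from [A2], since by [A4] the term $-\dot\ell x$ compensates the
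control term. The second follows from [A5] and
$|B(x)^*x|\le\sqrt{C_B}|x|$. The last two follow from [A3] and \eqref{eq:polar}.
\end{proof}

We also use It\^o's formula in the Gelfand triple (\cite{KR}; see also
\cite[Theorem 4.2.5]{LR} and \cite[Lemma 3.1]{GHV}). Suppose
$\d u=b\,\d t+Q\,\d W$, where $u$, $b$, $Q$ are progressively measurable, with
locally square integrable paths in $V$, $V^*$, $L_2(U;H)$ respectively. Then
\begin{align*}
 \d|u|^2&=\big(2\<b,u\>+\|Q\|_2^2\big)\,\d t+2\<Q^*u,\d W\>,\\
 \tfrac2{2+\beta}\,\d|u|^{2+\beta}
 &=|u|^\beta\,\d|u|^2+\beta\,\mathbf 1_{\{u\ne0\}}|u|^{\beta-2}|Q^*u|^2\,\d t .
\end{align*}

\subsection{Exponential estimates}

Put $\Psi(x)=|x|^2+\frac2{2+\beta}|x|^{2+\beta}$.

\begin{proposition}\label{prop:energy}
Let $X$ and $\tilde X$ be solutions of \eqref{eq:E} on $[s,\infty)$.
\begin{enumerate}
\item[\rm(i)] For each fixed $t\ge s$, almost surely
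$\Psi(X_t)\le\Psi(X_s)+C(1+J(v)+\e\zeta)$.
\item[\rm(ii)] The process $\varrho=\rho(X)$ satisfies \eqref{eq:rho} for all
$t\ge s$, with $m=C(\Psi(X_s)+J(v)+\e\zeta)$.
\item[\rm(iii)] For each $\mu>0$ and $s\le t\le T$, almost surely
\[
 \|\tilde X-X\|^2_{[t,T]}\le\big(\mu+|\tilde X_s-X_s|^2\big)\,
 e^{C(1+\Psi(X_s)+J(v)+\e\zeta+\e\zeta')}\,e^{a(T-t)-a(t-s)} .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=(1+|X|^\beta)\|X\|^2$ and $g=2(1+|X|^\beta)B(X)^*X$. By It\^o's formula,
[A5] and [A4],
\begin{equation}\label{eq:energy}
 \d\Psi(X)\le(K_0-\gamma_0D)\,\d t+\<g,\d Z\>,\qquad
 |g|^2\le8C_B\lambda_1^{-1}D .
\end{equation}
Lemma~\ref{lem:young} with $b=a\lambda_1/(8C_B)$ gives, for all $t\ge s$,
\[
 (\gamma_0-a)\int_s^tD\,\d r\le\Psi(X_s)+K_0(t-s)+C(J(v)+\e\zeta).
\]
Since $\rho(X)=C_{\rho_1}D+C_{\rho_2}$, assertion (ii) follows from \eqref{eq:a}.

For (i), fix $t$ and use the weight $\chi_r=e^{-c(t-r)}\le1$ on $[s,t]$. Apply
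Lemma~\ref{lem:young} to $\chi g$ with the same $b$. Together with
\eqref{eq:energy}, this gives
\[
 \Psi(X_t)\le\Psi(X_s)+\int_s^t\chi\,\big(K_0+c\Psi(X)-(\gamma_0-a)D\big)\,\d r
 +C(J(v)+\e\zeta).
\]
The integral is at most $K_0/c$, because $\lambda_1\Psi(X)\le D$.

For (iii), let $u=\tilde X-X$. By It\^o's formula, [A2] and [A4], the bounds
\eqref{eq:hyp} hold with $g=2(B(\tilde X)-B(X))^*u$, $\varrho=\rho(X)$, $f=0$ and
$\tau=T$. Now apply Lemma~\ref{lem:gronwall} and (ii).
\end{proof}

\section{Well-posedness of stationary solutions}\label{sec:stationary}

\begin{proposition}\label{prop:entire}
Let $\e\in[0,\e_0]$ and $v\in L^2(\R;U)$. Equation \eqref{eq:E} has exactly one
solution $Y=\cY^{\e,v}$ on $\R$ for which $\{|Y_t|\}_{t\in\R}$ is bounded in
probability. It satisfies
\begin{equation}\label{eq:tail}
 \P\big(|Y_t|^2>C(1+J(v)+\e r)\big)\le e^{-r}\qquad(t\in\R,\ r\ge0).
\end{equation}
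For every $\xi\in H$, the solutions started from $\xi$ at time $-n$ converge to
$Y$ in probability, in each norm $\|\cdot\|_{[-T,T]}$. In particular $\cY^{0,v}$
is deterministic and bounded in $H$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:energy}(iii) has two consequences.
\begin{enumerate}
\item[(a)] Let $X^n,\tilde X^n$ be solutions on $[-n,\infty)$ such that
$|X^n_{-n}|+|\tilde X^n_{-n}|$ is bounded in probability. Then
$\|\tilde X^n-X^n\|_{[-T,T]}\to0$ in probability. Indeed, with $\mu=1$ the bound
is $e^{a(3T-n)}$ times a sequence that is bounded in probability.
\item[(b)] Let $X,\tilde X^n$ be solutions on $[s,\infty)$ with
$\tilde X^n_s\to X_s$ in probability. Then $\|\tilde X^n-X\|_{[s,T]}\to0$ in
probability. Here we take $t=s$ and $\mu=1/n$.
\end{enumerate}
Let $X^n$ start from $0$ at time $-n$. By Proposition~\ref{prop:energy}(i), each
$X^n_t$ satisfies \eqref{eq:tail}. Apply (a) to $X^n$ and $X^{k_n}$, for an
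arbitrary sequence $k_n\ge n$. This shows that $(X^n)$ is Cauchy in probability
for each norm $\|\cdot\|_{[-T,T]}$. The limit $Y$ is adapted, has paths in $\sC$,
and satisfies \eqref{eq:tail}.

Thus $Y_s$ has moments of all orders, and there is a solution $X$ on $[s,\infty)$
with $X_s=Y_s$. By (b), $X^n\to X$ on every interval $[s,T]$, so $X=Y$ on
$[s,\infty)$. Since $s$ is arbitrary, $Y$ solves \eqref{eq:E} on $\R$. Uniqueness
and the convergence from any $\xi$ both follow from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Put $\cY^\e=\cY^{\e,0}$. By Proposition~\ref{prop:entire}, only
\eqref{eq:stationary} remains to be checked. The construction can be carried out
in the augmented filtration generated by the increments of $W$, and by uniqueness
it gives the same process. The Doob--Dynkin lemma then provides a Borel map
$\cG:\W\to\sC$ with $\cY^\e=\cG(W)$ almost surely.

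The pair $(\cG(\theta_rW),\theta_rW)$ has the same law as $(\cY^\e,W)$. Hence
$\cG(\theta_rW)$ is bounded in probability and solves \eqref{eq:SPDE} on $\R$,
with noise $\theta_rW$ and filtration $(\cF_{r+t})_{t\in\R}$. The same is true of
$\cY^\e_{r+\cdot}$, so the two processes coincide.
\end{proof}

\section{The skeleton equation}\label{sec:skeleton}

The next proposition is the main estimate. It says that when $\sqrt\e W$ is near
$v$, a solution of \eqref{eq:SPDE} approaches a solution of \eqref{eq:skeleton}
as if both solved the same equation. Note that $L$ does not depend on $s$ or $T$.

\begin{proposition}\label{prop:tracking}
For each $M\ge1$ there is a constant $L$ with the following property. Let $s<T$
and $\delta>0$. Let $y$ solve \eqref{eq:skeleton} on $[s,\infty)$, with
$J(v)\le M$ and $|y_s|\le M$. Then there are $\sigma>0$ and an open neighborhood
$N$ of $v$ in $\W$ such that
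\[
 \P\Big(\sqrt\e W\in N,\ \ |X_s|\le M,\ \
 \|X-y\|_{[t,T]}>\delta+L\,e^{\frac a2(T-t)-\frac a2(t-s)}|X_s-y_s|\Big)
 \le e^{-M/\e}
\]
for all $\e\in(0,\sigma]$, all $t\in[s,T]$ and all solutions $X$ of
\eqref{eq:SPDE} on $[s,\infty)$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:energy} to $y$, with $\e=0$. It bounds
$\sup_{t\ge s}|y_t|$ in terms of $M$, and shows that $\varrho=\rho(y)$ satisfies
\eqref{eq:rho} with a constant $m=m(M)$. Define $L$ by $L^2=e^{m+C(1+M)}$, where
$C$ is the constant in \eqref{eq:gronwall}. Let $0<\sigma\le1\wedge\e_0$, to be
chosen in Step 3, and let $\e\le\sigma$. Below, $K$ denotes constants that depend
only on $M$ and on the same data as $C$.

\smallskip
\textbf{Step 1. The neighborhood.} By [A3], $B(y)\in L^2(s,T;L_2(U;H))$. Since
$V$ is dense in $H$, there is a step function $G$ on $[s,T]$ whose values are
finite sums of operators $\<\mathcal U_k,\cdot\>x$ with $x\in V$, such that
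\[
 q:=\|B(y)-G\|_2\quad\text{satisfies}\quad\int_s^Tq^2\,\d r\le\sigma^2 .
\]
For $w\in\W$ put $z_t(w)=\int_s^tG\,(\d w-v\,\d r)$. This is a finite linear
combination of fixed vectors of $V$, whose coefficients are increments of
coordinates of $w-\int_0^\cdot v\,\d r$. So $w\mapsto z(w)$ is continuous from
$\W$ to $C([s,T];V)$, and it vanishes at $v$. Hence
\[
 N=\Big\{w\in\W:\ \sup_{s\le t\le T}\|z_t(w)\|<\sigma\Big\}
\]
is an open neighborhood of $v$. From now on $z=z(\sqrt\e W)$, and we set
\[
 u=X-y-z,\qquad
 \tau=T\wedge\inf\{t\in[s,T]:\ |u_t|\ge3ML\ \text{ or }\ \|z_t\|\ge\sigma\}.
\]

\textbf{Step 2. The energy inequality.} We have $u_s=X_s-y_s$ and
\[
 \d u=\big(A^\e(X)-A^0(y)-(B(y)-G)v\big)\,\d t+\sqrt\e\,(B(X)-G)\,\d W .
\]
By It\^o's formula,
$\d|u|^2=(\alpha_1+\alpha_2+\alpha_3)\,\d t+\sqrt\e\,\<g,\d W\>$, where
$g=2(B(X)-G)^*u$ and
\begin{align*}
 \alpha_1&=2\<A^\e(X)-A^\e(y),u+z\>,\\
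 \alpha_2&=2\<A^\e(y)-A^0(y),u+z\>-2\<A^\e(X)-A^0(y),z\>,\\
 \alpha_3&=\e\|B(X)-G\|_2^2-2\<(B(y)-G)v,u\>.
\end{align*}
Put $S=1+\|y\|^2+\|u\|^2$. Before time $\tau$ we have $\|z\|\le\sigma$ and
$|u|+|y|+|X|\le K$. Therefore $\rho(y)\le KS$, and [A3] gives
\[
 \|A^\e(X)\|_*+\|A^0(y)\|_*+\e^{-1}\|A^\e(y)-A^0(y)\|_*+\|B(X)-B(y)\|_2
 \le K\sqrt S .
\]
Since $u+z=X-y$, condition [A2] applies to $\alpha_1$. Using $\e\le\sigma\le1$,
we get
\begin{align*}
 \alpha_1&\le-2\gamma_0\|u+z\|^2+\rho(y)|u+z|^2
   \le-2\gamma_0\|u\|^2+\rho(y)|u|^2+K\sigma S,\\
 \alpha_2&\le K\sigma S,\qquad\qquad
 \alpha_3\le K\sigma S+K(q^2+q|v|).
\end{align*}
Since $u=X-(y+z)$, condition [A4] applies to the pair $X$, $y+z$. With [A3], it
gives
\[
 |g|\le2\sqrt{C_B}\,|u|^2+2\|B(y+z)-G\|_2\,|u|
 \le2\sqrt{C_B}\,|u|^2+K(\sigma+q)|u| .
\]
Consequently, for a large enough $K$, the bounds \eqref{eq:hyp} hold on
$[s,\tau]$ as soon as $K\sigma\le a$. Here $\varrho=\rho(y)$, and $f$ is the
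deterministic function given by
\[
 f^2=K\big(\sigma(1+\|y\|^2)+q^2+q|v|\big).
\]

\textbf{Step 3. Removing the stopping time.} Let
$\mu=e^{2c(T-s)}\int_s^Tf^2\,\d r>0$. By the Cauchy--Schwarz inequality,
\[
 \mu\le K\sigma\,e^{2c(T-s)}\Big(\int_s^T(1+\|y\|^2)\,\d r+1+\sqrt{2M}\Big).
\]
We can therefore fix $\sigma$, independently of $\e$ and $X$, such that
$K\sigma\le a$, $\mu\le1$ and
\begin{equation}\label{eq:sigma}
 L\sqrt\mu\,e^{\frac a2(T-s)}+\sigma(\lambda_1^{-1}+T-s)^{1/2}\le\delta .
\end{equation}
Apply Lemma~\ref{lem:gronwall} with zero control, that is, with
$\d Z=\sqrt\e\,\d W$. The event $\{\e\zeta>M\}$ has probability at most
$e^{-M/\e}$. Outside it,
\begin{equation}\label{eq:u}
 \|u\|_{[t,t']}\le L\,(\mu+|u_s|^2)^{1/2}\,e^{\frac a2(t'-t)-\frac a2(t-s)}
 \qquad(s\le t\le t'\le\tau).
\end{equation}
Suppose in addition that $\sqrt\e W\in N$ and $|X_s|\le M$. Then
$\|z_\tau\|<\sigma$. Also $|u_s|\le2M$, so \eqref{eq:u} with $t=t'=\tau$ gives
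$|u_\tau|\le\sqrt5\,ML<3ML$. By continuity of the paths, $\tau=T$. The required
bound on $X-y=u+z$ now follows from \eqref{eq:u} with $t'=T$, from
$\|z\|_{[s,T]}\le\sigma(\lambda_1^{-1}+T-s)^{1/2}$, and from \eqref{eq:sigma}.
\end{proof}

\section{LDP for stationary solutions and invariant measures}\label{sec:LDP}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
We verify the hypothesis of Lemma~\ref{lem:transfer} for $\cY^\e$ and
$\Gamma(v)=\cY^{0,v}$. Fix $v\in L^2(\R;U)$ and $\delta,R>0$, and write
$y=\cY^{0,v}$. By \eqref{eq:tail} with $r=R/\e$, there is
$M\ge\max\{1,R,J(v),\sup_t|y_t|\}$ such that
\[
 \P(|\cY^\e_s|>M)\le e^{-R/\e}\qquad(s\in\R,\ 0<\e\le\e_0).
\]
Let $L$ be the constant of Proposition~\ref{prop:tracking} for this $M$. Choose
an integer $T\ge1$ with $2^{-T}\le\delta$, so that
$d(\cY^\e,y)\le\|\cY^\e-y\|_{[-T,T]}+\delta$. Then choose $s<-T$ with
$2ML\,e^{\frac a2(3T+s)}\le\delta$. Proposition~\ref{prop:tracking} with
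$X=\cY^\e$ and $t=-T$ gives an open neighborhood $N$ of $v$ such that, for small
$\e$,
\[
 \P\big(\sqrt\e W\in N,\ d(\cY^\e,y)>3\delta\big)
 \le\P(|\cY^\e_s|>M)+e^{-M/\e}\le2e^{-R/\e}.
\]
Since $\delta$ is arbitrary, \eqref{eq:quasi} holds, and
Lemma~\ref{lem:transfer} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Let $P_t$ be the transition semigroup of \eqref{eq:SPDE}. The process $\cY^\e$
solves \eqref{eq:SPDE} and has law $\nu^\e$ at every time, so $\nu^\e$ is
invariant. By Proposition~\ref{prop:entire},
$P_n\varphi(\xi)\to\int\varphi\,\d\nu^\e$ for all $\xi\in H$ and
$\varphi\in C_b(H)$. Integrating against any invariant probability measure shows
that it equals $\nu^\e$. The map $\Phi\mapsto\Phi_0$ is continuous from $\sC$ to
$H$, so the LDP follows from Theorem~\ref{thm:LDP} and the contraction principle
\cite[Theorem 4.2.1]{DZ}.
\end{proof}

\section{ULDP for the solution on compact sets}\label{sec:ULDP}

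This section is not used above. It shows that the same estimate gives the uniform
LDP (ULDP) of \cite[Theorem 1.5]{LTZ}. Fix $s<T$, and equip
$C([s,T];H)\cap L^2(s,T;V)$ with the norm $\|\cdot\|_{[s,T]}$. Let $X^{\e,\xi}$
and $\Gamma_\xi(v)$ solve \eqref{eq:SPDE} and \eqref{eq:skeleton} with value
$\xi$ at time $s$. Put $\cI_\xi(\Phi)=\inf\{J(v):\Gamma_\xi(v)=\Phi\}$ and
$\cL_\xi(r)=\{\cI_\xi\le r\}$.

\begin{theorem}
Assume {\rm[A1--A5]} and $(D_0)$. For every compact $\mathcal K\subset H$ and all
$\delta,r_0>0$,
\begin{gather*}
 \limsup_{\e\to0}\ \sup_{\xi\in\mathcal K,\ 0\le r\le r_0}
 \Big\{\e\log\P\big(\dist(X^{\e,\xi},\cL_\xi(r))\ge\delta\big)+r\Big\}\le0,\\
 \liminf_{\e\to0}\ \inf_{\xi\in\mathcal K,\ \Phi\in\cL_\xi(r_0)}
 \Big\{\e\log\P\big(\|X^{\e,\xi}-\Phi\|_{[s,T]}<\delta\big)+\cI_\xi(\Phi)\Big\}
 \ge0 .
\end{gather*}
\end{theorem}

\begin{proof}
By compactness it is enough to argue along sequences $\e_n\to0$ and
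$\xi_n\to\xi$, passing to subsequences when needed. By
Proposition~\ref{prop:tracking} with $t=s$, Lemma~\ref{lem:transfer} applies to
$X^n=X^{\e_n,\xi_n}$ and $\Gamma_\xi$. So $(X^n)$ satisfies the LDP with rate
function $\cI_\xi$. It also follows, for every $\xi$, that $\Gamma_\xi$ is
continuous on $\{J\le r_0\}$ and that $\cL_\xi(r)=\Gamma_\xi(\{J\le r\})$. By
Proposition~\ref{prop:energy}(iii) with $\e=0$, we have
$\Gamma_{\xi_n}\to\Gamma_\xi$ uniformly on $\{J\le r_0\}$.

For the upper bound, let $r_n\to r$. The case $r=0$ is trivial, so take
$0\le r'<r$. For large $n$, the inequality
$\dist(X^n,\cL_{\xi_n}(r_n))\ge\delta$ places $X^n$ in the closed set
$\{\dist(\cdot,\cL_\xi(r'))\ge\delta/2\}$, on which $\cI_\xi>r'$. Apply the LDP
and let $r'\uparrow r$.

For the lower bound, write $\Phi_n=\Gamma_{\xi_n}(v_n)$ with
$J(v_n)=\cI_{\xi_n}(\Phi_n)\le r_0$. We may assume that $v_n\to v$ in $\W$. Then
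$\Phi_n\to\Gamma_\xi(v)$, and the LDP gives
\[
 \liminf_n\e_n\log\P\big(\|X^n-\Phi_n\|_{[s,T]}<\delta\big)
 \ge-J(v)\ge-\liminf_nJ(v_n).\qedhere
\]
\end{proof}

\appendix
\section{Analysis tools}\label{sec:tools}

We use Schilder's theorem in the following form: \emph{$(\sqrt\e W)$ satisfies
the LDP on $\W$ with good rate function $J$.} For finitely many coordinates on a
compact interval this is \cite[Theorem 5.2.3]{DZ}. The Dawson--G\"artner theorem
\cite[Theorem 4.6.1]{DZ} extends it to the projective limit $\W$.

The next lemma is Azencott's transfer principle \cite{Az}. Its usual statement
assumes that $\Gamma$ is continuous on the level sets of $J$. We give the proof
because we obtain this continuity as a conclusion. The parameter $\e$ may also
run along a sequence.

\begin{lemma}\label{lem:transfer}
Let $Y^\e$ be random elements of a Polish space $(\cE,d)$, defined on the same
probability space as $W$. Let $\Gamma:L^2(\R;U)\to\cE$ be any map. Suppose that
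for all $v\in L^2(\R;U)$ and $\delta,R>0$ there is an open neighborhood
$N=N(v,\delta,R)$ of $v$ in $\W$ with
\begin{equation}\label{eq:quasi}
 \limsup_{\e\to0}\e\log\P\big(\sqrt\e W\in N,\ d(Y^\e,\Gamma(v))>\delta\big)\le-R .
\end{equation}
Then $\Gamma$ is continuous on each set $\{J\le M\}\subset\W$, and $(Y^\e)$
satisfies the LDP with good rate function $I(\Phi)=\inf\{J(v):\Gamma(v)=\Phi\}$.
Moreover, $\{I\le M\}=\Gamma(\{J\le M\})$.
\end{lemma}

\begin{proof}
\emph{Lower bound.} Let $O\subset\W$ be an open set containing $v$. Take $R>J(v)$
and $N=N(v,\delta,R)$. Schilder's theorem gives
$\P(\sqrt\e W\in O\cap N)\ge e^{-(J(v)+o(1))/\e}$. Subtracting the probability in
\eqref{eq:quasi}, we obtain
\begin{equation}\label{eq:lower}
 \liminf_{\e\to0}\e\log\P\big(\sqrt\e W\in O,\ d(Y^\e,\Gamma(v))\le\delta\big)
 \ge-J(v).
\end{equation}
With $O=\W$, this gives the lower bound of the LDP.

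\emph{Continuity.} Let $J(v),J(v')\le M$, and suppose that $v'$ lies in
$O:=N(v,\delta,M+1)$. Consider the events
\[
 \{\sqrt\e W\in O,\ d(Y^\e,\Gamma(v'))\le\delta\}\qquad\text{and}\qquad
 \{\sqrt\e W\in O,\ d(Y^\e,\Gamma(v))>\delta\}.
\]
By \eqref{eq:lower} for $v'$ and \eqref{eq:quasi} for $v$, the first has strictly
larger probability when $\e$ is small. So it is not contained in the second, and
$d(\Gamma(v),\Gamma(v'))\le2\delta$. Thus $\Gamma$ is continuous on each compact
set $\{J\le M\}$. It follows that the infimum defining $I$ is attained when it is
finite, and that $\{I\le M\}=\Gamma(\{J\le M\})$ is compact.

\emph{Upper bound.} Let $F\subset\cE$ be closed, and let $0<M<\inf_FI$. If
$J(v)\le M$, then $\Gamma(v)\notin F$, so we can choose
$0<\delta_v<\dist(\Gamma(v),F)$. Cover $\{J\le M\}$ by finitely many sets
$N_i=N(v_i,\delta_{v_i},M)$ with $J(v_i)\le M$. Then
\[
 \P(Y^\e\in F)\le\P\Big(\sqrt\e W\notin\bigcup_iN_i\Big)
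 +\sum_i\P\big(\sqrt\e W\in N_i,\ d(Y^\e,\Gamma(v_i))>\delta_{v_i}\big).
\]
Each term is at most $e^{-(M+o(1))/\e}$, by Schilder's theorem and
\eqref{eq:quasi}. Let $M\uparrow\inf_FI$.
\end{proof}

\end{document}
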